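\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\T}{{\scriptscriptstyle\mathsf{T}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hv}{\bm{h}}
\newcommand{\xv}{\bm{x}}
\newcommand{\uv}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\fv}{\bm{f}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Mb}{\bar{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Imperfect CSIT is Worth More When Users Outnumber Antennas: DoF Bounds and Constructions for the Overloaded BC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the broadcast channel in which an $M$-antenna transmitter serves $K$ single-antenna users, and in which the channel state information at the transmitter (CSIT) has error power $P^{-\alpha}$ at signal-to-noise ratio $P$. For $K=M$, rate-splitting achieves the optimal sum degrees of freedom (DoF), $1+(M-1)\alpha$. For the overloaded channel, $K>M$, the optimum has been open, and was only known to lie between this value and $\min\{M,1+(K-1)\alpha\}$.

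This work shows that for $M\le K<2M$ the sum DoF is exactly $1+(M-1)\alpha+\frac{K-M}{M+1}\min\{\alpha,1-\alpha\}$. For all $M$, $K$ and $\alpha$, it shows that the gain over a single DoF equals $(M-1)\min\{1,\alpha\log_M K\}$ to within a factor of four. Rate-splitting is therefore suboptimal in every overloaded channel with $0<\alpha<1$. Moreover, CSIT of any positive quality, even if delayed, yields the full $M$ DoF in the limit of many users. The schemes stack power layers that are each thin enough for the transmitter to predict what the users overhear. The outer bound holds for arbitrary codes.
\end{abstract}

\section{Introduction}
A base station usually has more users than antennas, and it knows their channels only approximately. We study the combination of these two constraints in the multiple-input single-output (MISO) broadcast channel (BC) with $M\ge2$ transmit antennas and $K\ge M$ single-antenna users. At time $t$, user $k$ receives
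\begin{equation}\label{eq:model}
y_k(t)=\hv_k(t)^\T\xv(t)+z_k(t),\qquad k=1,\dots,K,
\end{equation}
where $\hv_k(t)\in\mathbb{C}^M$ is its channel, $z_k(t)\sim\CN(0,1)$ is noise, and the input $\xv(t)$ has average power at most $P$. Each user wants its own independent message.

With perfect CSIT, $M$ users already give the maximum of $M$ DoF. With no CSIT, the DoF is one for any number of users. At both extremes the users beyond the $M$th add nothing. We ask what they add when the CSIT has an intermediate quality $\alpha$.

\subsection{Related work}
Rate-splitting sends zero-forced private symbols at power $P^\alpha$ beneath a common symbol, and achieves $1+(\min\{M,K\}-1)\alpha$ DoF \cite{JC,Clerckx}. Davoodi and Jafar \cite{DJ} proved the outer bound $1+(K-1)\alpha$, which settles the case $K\le M$, and Piovano and Clerckx \cite{PC} found the DoF region in that case. For $K>M$, the region was found in \cite{PJC} when the transmitter has CSIT for only $M$ of the users, and there the other users do not raise the sum DoF. The general overloaded problem is noted as unsolved in \cite{MPC}. To our knowledge, the best bounds on the sum DoF $D$ when all users have quality $\alpha$ are
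\begin{equation}\label{eq:known}
1+(M-1)\alpha\;\le\;D\;\le\;\min\{M,\,1+(K-1)\alpha\}.
\end{equation}

Our starting point is an idea that Chen and Elia \cite{CE} introduced for two users with imperfect delayed CSIT, building on \cite{MAT,YKGY,GJ}. They confine the private symbols to a power layer whose thickness matches the CSIT quality. The transmitter can then reproduce what each user overhears, down to the floor of that layer, and the overheard signals supply missing equations. The power levels above carry common symbols, which are decoded and removed.

We use the fact that the floor of such a layer need not be the noise: it can be another layer. In our schemes a subset of the users decodes and removes a multi-stream layer, with the help of signals overheard in other slots. This uncovers the layer beneath, in which the same channel estimates are used again.

Several other known ideas enter. Indexing symbols by sets of users comes from \cite{MAT,MN}, and sharing one overheard symbol between slots comes from \cite{TJSP}. Matching slots by their quantized channels is the device of ergodic interference alignment \cite{NGJV}, used with delayed feedback in \cite{KC}. Our converse rests on a collision estimate in the spirit of the aligned image sets of \cite{DJ}. It also uses a choice of scale similar to that behind the dimension profiles of \cite{FH}, and an average over user orderings as in \cite{YMA}.

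\subsection{Notation and conventions}
Logarithms are to base $2$ unless marked otherwise, $(u)^+=\max\{u,0\}$, and $[n]=\{1,\dots,n\}$. The floor of a complex vector is taken on every real and imaginary part, and $|\cdot|_\infty$ is the largest magnitude of these parts. Constants in $O(\cdot)$ depend neither on $P$ nor on the block length. As in \cite{MAT,CE}, the fading is independent from slot to slot, and the receivers know all channels and all estimates.

\subsection{Structure of paper}
Section~\ref{sec:results} defines the CSIT model and states the results. Section~\ref{sec:schemes} describes the schemes and counts their DoF. The Appendix contains their error analysis, the proof of the outer bound, and the evaluation of the bounds.

\section{Overloaded MISO BC with imperfect CSIT}\label{sec:results}

\subsection{Model of CSIT quality}
For $0<\alpha\le1$ and $\sigma^2=P^{-\alpha}$, let
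\[
\hv_k(t)=\hat\hv_k(t)+\tilde\hv_k(t),\qquad \hat\hv_k(t)\sim\CN(0,I),\qquad \tilde\hv_k(t)\sim\CN(0,\sigma^2I).
\]
All estimates, errors and noises are mutually independent. The transmitter learns the estimates $\hat\hv_k(t)$ at time $t$, and never learns the errors. If $C_\Sigma(P)$ is the sum capacity, the sum DoF is
\[
D=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\log P}.
\]
By symmetry and time sharing, $D/K$ is also the largest DoF that all users can have at once.

\subsection{Sum DoF of the overloaded MISO BC}
The main result is the following.

\begin{theorem}\label{thm:main}
For all $K\ge M\ge2$ and $0<\alpha\le1$,
\begin{equation}\label{eq:four}
\tfrac14(M-1)\min\{1,\alpha\log_MK\}\;\le\;D-1\;\le\;(M-1)\min\{1,\alpha\log_MK\}.
\end{equation}
If in addition $K\le2M-1$, then
\begin{equation}\label{eq:exact}
D=1+(M-1)\alpha+\frac{K-M}{M+1}\min\{\alpha,1-\alpha\}.
\end{equation}
\end{theorem}

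For example, with $M=4$, $K=7$ and $\alpha=\frac12$, the bounds \eqref{eq:known} give $2.5\le D\le4$, and the true value is $2.8$. Using only $M+1$ of the users in \eqref{eq:exact} gives the first corollary.

\begin{corollary}
Rate-splitting is strictly suboptimal whenever $K>M\ge2$ and $0<\alpha<1$.
\end{corollary}

Theorem~\ref{thm:main} rests on two sharper bounds. For integers $0\le a\le n$ with $n\ge1$, and for $L\ge1$, define
\begin{equation}\label{eq:g}
g(a,n)=\sum_{i=1}^{\min\{M,n\}-1}\frac{\binom{n-a}{i}}{\binom ni},
\qquad
\Gamma_L=\max_{0=n_0<n_1\le\dots\le n_L\le K}\ \sum_{i=1}^Lg(n_{i-1},n_i).
\end{equation}
Informally, $1+g(a,n)$ bounds the number of streams in a layer that $n$ users observe and $a$ of them remove.

\begin{theorem}\label{thm:bounds}
(a) If $L\ge1$ is an integer with $\frac1{L+1}\le\alpha\le\frac1L$, then
\begin{equation}\label{eq:outer}
D\le1+\big((L+1)\alpha-1\big)\Gamma_L+(1-L\alpha)\Gamma_{L+1}.
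\end{equation}
This holds even if the transmitter knows all estimates in advance.

(b) If $S\ge1$ and $m\ge M$ are integers with $Mm^{S-1}\le K$, then
\begin{equation}\label{eq:inner}
D\ge1+(M-1)\Big[\alpha+\Big(1-\frac Mm\Big)\big(\min\{S\alpha,1\}-\alpha\big)\Big].
\end{equation}
\end{theorem}

These bounds also determine the behavior of large systems.

\begin{corollary}\label{cor:users}
Let $\alpha<1$ and $L=\lceil1/\alpha\rceil-1$. For $K\ge M^{L+1}$,
\[
\frac{L(1-L\alpha)(M-1)}{K^{1/L}}\;\le\;M-D\;\le\;\frac{(1-\alpha)M(M-1)}{\lfloor(K/M)^{1/L}\rfloor}.
\]
Hence for fixed $M$ and $\alpha$, $D$ tends to $M$ as $K\to\infty$, with a gap of exact order $K^{-1/L}$.
\end{corollary}

\begin{corollary}\label{cor:antennas}
Fix $\alpha$ and a non-integer $\gamma>1$, and let $K=\lfloor M^\gamma\rfloor$. Then $D/M\to\min\{1,\lfloor\gamma\rfloor\alpha\}$ as $M\to\infty$.
\end{corollary}

Thus in a large system, each further factor of $M$ in the number of users is worth another $\alpha$ of CSIT quality. The last result shows that the limit in Corollary~\ref{cor:users} does not require timely estimates.

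\begin{theorem}\label{thm:delayed}
Let $0<\alpha<1$, and suppose that the transmitter learns $\hat\hv_k(t)$ only after slot $t$. If $m=\lfloor K^{1/\lceil1/\alpha\rceil}\rfloor\ge2$, then a sum DoF of
\[
\frac{Mm}{m+M(M-1)}
\]
is achievable. This tends to $M$ as $K\to\infty$.
\end{theorem}

\section{Multi-layer precoding schemes for the overloaded MISO BC}\label{sec:schemes}

We first fix the signal format shared by the three schemes. Layers are numbered from the bottom. Layer $i$ has thickness $\tau_i>0$, and we put $\theta_0=0$ and $\theta_i=\tau_1+\dots+\tau_i\le1$. Layers of zero thickness are omitted.

Fix $\epsilon>0$ with $2\epsilon<\min_i\tau_i$, and let $Q_i=\lfloor P^{\tau_i/2-\epsilon}\rfloor$. An \emph{information symbol} of layer $i$ has independent real and imaginary parts, each uniform on $[Q_i]$. The transmitter sends
\begin{equation}\label{eq:tx}
\xv=\sum_iP^{(\theta_{i-1}+\epsilon)/2}\,\xv_i,\qquad\|\xv_i\|=O(Q_i).
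\end{equation}
Layer $i$ then has amplitude $O(P^{(\theta_i-\epsilon)/2})$, so the power constraint holds for large $P$.

A user that has removed all layers above $i$ rescales its signal and obtains its \emph{observation of layer $i$},
\begin{equation}\label{eq:obs}
y^{(i)}_k\approx\hv_k^\T\xv_i,\qquad\text{and also}\qquad y_k^{(i)}\approx\hat\hv_k^\T\xv_i\quad\text{if }\tau_i\le\alpha.
\end{equation}
Here $\approx$ hides an error that vanishes as $P\to\infty$. The second relation is the principle of \cite{CE}: in a layer of thickness at most $\alpha$, the estimates determine what each user hears. Symbols are recovered by rounding. A user that recovers $\xv_i$ removes it exactly, since it knows $\hv_k$.

Two standard layers will be used.
\begin{itemize}
\item A \emph{common layer}, of any thickness, sends one symbol from the first antenna. Every user that observes it can decode and remove it.
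\item A \emph{zero-forcing layer} for a set $A$ of $M$ users has thickness $\alpha$ and sends $\sum_{k\in A}\uv_ka_k$. The unit vector $\uv_k$ satisfies $\hat\hv_l^\T\uv_k=0$ for $l\in A\setminus\{k\}$. User $k\in A$ observes $(\hat\hv_k^\T\uv_k)a_k$ and decodes $a_k$.
\end{itemize}

Each information symbol is assigned to one user that decodes it. Appendix~\ref{app:ach} bounds the errors in \eqref{eq:obs}, and shows that each scheme achieves
\begin{equation}\label{eq:count}
\sum_i\tau_i\times(\text{information symbols per slot in layer }i)
\end{equation}
DoF. Table~\ref{tab:summary} lists the layers of the first two schemes.

\begin{table}[h]
\caption{Layers of schemes $\Xc_1$ and $\Xc_2$.}\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Scheme&Layer&Thickness&Symbols per slot\\\hline
$\Xc_1$&common&$1-\alpha-\mu$&$1$\\
&$2$&$\mu=\min\{\alpha,1-\alpha\}$&$1+\frac{K-M}{M+1}$\\
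&$1$ (zero-forcing)&$\alpha$&$M$\\\hline
$\Xc_2$&common&$1-\min\{S\alpha,1\}$&$1$\\
&$2,\dots,S$&$(\min\{S\alpha,1\}-\alpha)/(S-1)$ each&$M-\frac{M(M-1)}m$\\
&$1$ (zero-forcing)&$\alpha$&$M$\\\hline
\end{tabular}
\end{table}

\subsection{Scheme $\Xc_1$ achieving \eqref{eq:exact} ($K\le2M-1$)}
A frame has $\binom KM$ slots, one for each set $A$ of $M$ users. Let $B=[K]\setminus A$, so that $|B|\le M-1$.

\subsubsection{Transmission}
In slot $A$, layer $1$ is a zero-forcing layer for $A$, and the top layer is common. Layer $2$ has one symbol $c_A$ for each slot, and one symbol $s_E$ for each set $E$ of $M+1$ users. In slot $A$ it sends
\[
\xv_2=\vv_0\,c_A+\sum_{k\in B}\vv_k\,s_{A\cup\{k\}}.
\]
The unit vectors $\vv_0,\vv_k$ are functions of $(\hat\hv_l)_{l\in B}$ only. They are chosen so that, for $k,l\in B$,
\[
\hat\hv_l^\T\vv_0=0,\qquad\hat\hv_l^\T\vv_k=0\ \ (l\ne k),\qquad\hat\hv_k^\T\vv_k\ne0.
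\]
This is almost surely possible because $|B|\le M-1$.

\subsubsection{Decoding}
User $k$ first removes the common layer in every slot. In a slot with $k\notin A$, its observation of layer $2$ is $(\hat\hv_k^\T\vv_k)s_{A\cup\{k\}}$. From these slots it learns $s_E$ for every $E$ that contains $k$.

In a slot with $k\in A$, every symbol $s_{A\cup\{l\}}$ that was sent has an index containing $k$, and so is known to user $k$. The user subtracts these symbols and decodes $c_A$, whose gain $\hat\hv_k^\T\vv_0$ is $\CN(0,1)$. It then removes layer $2$ and decodes its symbol in layer $1$.

\paragraph*{DoF calculation for scheme $\Xc_1$}
Layer $2$ carries $\binom KM+\binom K{M+1}$ symbols in $\binom KM$ slots. By \eqref{eq:count}, the scheme achieves
\[
M\alpha+\mu\Big(1+\frac{K-M}{M+1}\Big)+(1-\alpha-\mu),
\]
which is the right side of \eqref{eq:exact}.

\subsection{Scheme $\Xc_2$ achieving \eqref{eq:inner}}
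Arrange $Mm^{S-1}$ users in a tree. A group of level $1$ has $M$ users. For $2\le i\le S$, a group of level $i$ is a disjoint union of $m$ groups of level $i-1$.

A frame assigns $N$ slots to each group of level $1$, according to a fixed schedule. Such a slot \emph{belongs} to that group and to every group containing it. In each slot, layer $1$ is a zero-forcing layer for its group of level $1$, and the top layer is common.

Fix $2\le i\le S$ and a group $A=B_1\cup\dots\cup B_m$ of level $i$. We describe layer $i$ in the slots that belong to $A$. It is built so that the users of $B_p$ can remove it from the slots that belong to $B_p$. Put $\Mb=M-1$.

\subsubsection{Arrays}
Call $e\in[\Mb]^m$ a \emph{point}, and let $e_{-p}$ be $e$ with coordinate $p$ deleted. Call the pair $\lambda=(p,e_{-p})$ the \emph{line} of direction $p$ through $e$. There are $m\Mb^{m-1}$ lines, and each passes through $\Mb$ points.

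An \emph{array} assigns to each line a vector $X_\lambda$ of $M$ Gaussian integers, subject to
\begin{equation}\label{eq:parity}
\sum_{p=1}^mX_{(p,e_{-p})}=0\qquad\text{for every point }e.
\end{equation}
These are $M\Mb^m$ linear equations with integer coefficients in $Mm\Mb^{m-1}$ unknowns. Hence $M\Mb^{m-1}(m-\Mb)$ of the entries can be chosen freely, with the others given by fixed rational combinations of them. We set the free entries to information symbols multiplied by a common denominator. All entries are then Gaussian integers of size $O(Q_i)$.

\subsubsection{Matching lines to slots}
Quantize the estimates by $\langle\hat\hv\rangle=\sigma\lfloor\hat\hv/\sigma\rfloor$ if $\|\hat\hv\|\le\log P$, and $\langle\hat\hv\rangle=0$ otherwise. This quantizer has finitely many values.

Each array has a \emph{template} known to all nodes. It consists of independent vectors $\fv_{k,s}$, for $k\in A$ and $s\in[\Mb]$, each distributed as $\langle\hat\hv\rangle$. Let $p(k)$ be the index with $k\in B_{p(k)}$. We attach the labels
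\begin{align*}
\big(p,\ (\fv_{k,e_{p(k)}})_{k\in A\setminus B_p}\big)&\quad\text{to the line }(p,e_{-p}),\\
\big(p,\ (\langle\hat\hv_k(t)\rangle)_{k\in A\setminus B_p}\big)&\quad\text{to a slot $t$ that belongs to }B_p.
\end{align*}

If $N'$ slots belong to each $B_p$, the transmitter prepares $\lfloor N'/\Mb^{m-1}\rfloor$ arrays with independent templates and symbols. In each slot it sends $\xv_i=X_\lambda$, where $\lambda$ is the first unsent line that has the label of the slot. If there is no such line, it sends $\xv_i=0$. The receivers can reproduce this matching.

For each $p$, line labels and slot labels have the same distribution on a finite set. By the law of large numbers, applied over arrays and over slots, the expected fractions of unmatched lines and of unmatched slots vanish as $N\to\infty$ with $P$ fixed.

\subsubsection{Decoding}
Let $k\in B_p$. By induction from the top, user $k$ has removed all layers above $i$ from the slots that belong to $A$. Let $\lambda=(p,e_{-p})$ be a line sent in slot $t$, and let $e$ be the point on $\lambda$ with $e_p=s$.

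Each of the other $m-1$ lines through $e$ has a direction different from $p$. It was therefore sent in a slot where $\langle\hat\hv_k\rangle=\fv_{k,s}$. By \eqref{eq:obs} and \eqref{eq:parity}, the observations of user $k$ in these slots add up to
\begin{equation}\label{eq:sum}
\approx\fv_{k,s}^\T\sum_{p'\ne p}X_{(p',e_{-p'})}=-\fv_{k,s}^\T X_\lambda.
\end{equation}
Taking $s=1,\dots,\Mb$, and including its observation in slot $t$, the user has the $M\times M$ system
\begin{equation}\label{eq:mimo}
\big[\fv_{k,1}\ \cdots\ \fv_{k,\Mb}\ \ \hat\hv_k(t)\big]^\T X_\lambda.
\end{equation}
It solves this system for $X_\lambda$ and removes layer $i$ from slot $t$, which completes the induction step. After removing layer $2$, the user decodes its symbols in layer $1$.

\paragraph*{DoF calculation for scheme $\Xc_2$}
An array occupies $m\Mb^{m-1}$ slots. Each of layers $2,\dots,S$ therefore carries
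\[
M\Big(1-\frac{\Mb}m\Big)=1+(M-1)\Big(1-\frac Mm\Big)
\]
symbols per slot. The thicknesses in Table~\ref{tab:summary} are at most $\alpha$ for these layers, and substituting them in \eqref{eq:count} gives \eqref{eq:inner}.

\begin{remark}
Rate-splitting uses the estimates in one layer only, because the layer above must be decoded by everyone and so carries one stream. Here an upper layer must be removed only by the users who continue downward in that slot. The slots in which a user does not continue provide it with the equations it needs in the slots where it does.
\end{remark}

\subsection{Scheme $\Xc_3$ achieving Theorem~\ref{thm:delayed} (delayed CSIT)}
Let $S=\lceil1/\alpha\rceil$, and use $S$ layers of thickness $1/S\le\alpha$. Arrange $m^S$ users in a tree as before, except that the groups of level $0$ are single users and the levels run from $0$ to $S$. As in \cite{CE}, the scheme first sends fresh symbols and later multicasts what the users lack.

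\subsubsection{Phase 1}
Each user is assigned $N$ slots. In such a slot, every $\xv_i$ is a vector of $M$ fresh information symbols for that user. No CSIT is used.

\subsubsection{Phase 2}
The transmitter now knows the estimates of phase 1. For each $1\le i\le S$ and each group of level $i$, it matches lines to slots as in $\Xc_2$. It defines $X_\lambda$ as the vector $\xv_i$ sent in the slot matched to $\lambda$, or as zero if $\lambda$ is unmatched.

The sums $\xi_e=\sum_pX_{(p,e_{-p})}$ no longer vanish. Their entries are Gaussian integers of size $O(Q_i)$, and the transmitter multicasts them using $S$ common layers. The right side of \eqref{eq:sum} becomes $\fv_{k,s}^\T(\xi_e-X_\lambda)$. Since $\xi_e$ is known, each user again obtains \eqref{eq:mimo}, and decodes the layers of its own slots from the top down.

\paragraph*{DoF calculation for scheme $\Xc_3$}
Phase 1 carries $M$ DoF per slot. Each array requires $M\Mb^m$ multicast entries, which is $M\Mb/m$ entries per layer for each slot of phase 1. Phase 2 thus lasts $M\Mb/m$ times as long as phase 1, and the scheme achieves $M/(1+M\Mb/m)$ DoF.

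\section{Conclusions}
We determined the sum DoF of the overloaded MISO BC with imperfect CSIT exactly for $K<2M$, and determined its gain over one DoF within a factor of four for all parameters. Additional users can make up for poor CSIT, because they allow the same estimates to be used in several power layers.

The exact value for general $K\ge2M$ remains open, as do the full DoF region and the case of unequal qualities. Scheme $\Xc_1$ has a fixed frame length, whereas $\Xc_2$ and $\Xc_3$ need frames that grow with $P$.

\section{Appendix - Details of the proofs}

\subsection{Details of achievability}\label{app:ach}
Call a slot \emph{regular} if $\|\hv_k\|$, $\|\hat\hv_k\|$, $\|\tilde\hv_k\|/\sigma$ and $|z_k|$ are at most $\log P$ for all $k$. The probability of this event tends to one.

In a regular slot, after division by $P^{(\theta_{i-1}+\epsilon)/2}$, the layers below $i$ contribute $O(P^{-\epsilon}\log P)$ and the noise contributes $O(P^{-\epsilon/2}\log P)$. If $\tau_i\le\alpha$, then $\sigma\|\xv_i\|=O(P^{-\epsilon})$. Replacing $\hv_k$ by $\hat\hv_k$ or by $\langle\hat\hv_k\rangle$ then changes $\hv_k^\T\xv_i$ by $O(P^{-\epsilon}\log P)$. So in regular slots the errors in \eqref{eq:obs} and \eqref{eq:sum} are $O(P^{-\epsilon/2}\log P)$.

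Each decoding step adds a bounded number of observations, subtracts known terms, inverts a scalar or a matrix, and rounds. Call the step \emph{stable} if the inverse has norm at most $\log P$. For large $P$, a stable step that uses regular slots and correct earlier decisions is exact, because its error before rounding is $O(P^{-\epsilon/2}\log^2P)$.

The probability that a step is unstable tends to zero. The scalar gains have limiting laws with no atom at zero. For \eqref{eq:mimo}, the labels used for the group $A$ do not involve $\hat\hv_k(t)$ when $k\in B_p$ and $t$ belongs to $B_p$. Given the templates and these labels, $\hat\hv_k(t)$ is therefore still $\CN(0,I)$. The vectors $\fv_{k,s}$ converge in law to independent $\CN(0,I)$ vectors. Hence the probability that a given line is matched and has an unstable step tends to zero.

Call each irregular slot, unstable step, unmatched line and unmatched slot a \emph{fault}. In $\Xc_1$ the frame length is fixed, so the probability of any fault vanishes. In $\Xc_2$ and $\Xc_3$, choose $N=N(P)$ large enough that the expected number of faults is $o(N)$ as $P\to\infty$.

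A slot lies in at most one array per layer, and an array has at most $m\Mb^{m-1}$ slots. A fault can affect only its own slot and arrays, the arrays of lower layers that share slots with these, and so on downward. A fault in phase 2 of $\Xc_3$ affects a bounded number of arrays directly and spreads in the same way. Each fault therefore spoils a number of symbols that is bounded independently of $P$ and $N$. The expected fraction of wrong symbols tends to zero, and we fix templates for which it is no larger than its average.

Finally, repeat the frame independently and use independent random outer codes across frames. Each user then has a memoryless channel from its symbols to its decisions. Its symbols are independent, so by Fano's inequality a symbol of layer $i$ with error probability $p_e$ contributes at least $(1-p_e)\log Q_i^2-1$ to the mutual information. Letting $P\to\infty$ and then $\epsilon\to0$ gives \eqref{eq:count}. \hfill$\Box$

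\subsection{Proof of the outer bound}\label{app:outer}
We show that, for any code, each user can recover from the upper part of its signal both its message and a coarse version of the whole input. We then count the power levels that each user adds to those already known to earlier users.

\subsubsection{Preliminaries}
Fix $P\ge2$ and a sequence of reliable codes of length $T$ with messages $W_k$. The input $\xv$ is a function of the messages and of the collection $\hat\Hc$ of all estimates. Let $\tilde\Hc$ be the collection of all errors, and let $\Hc=(\hat\Hc,\tilde\Hc)$. We write $\delta$ for any term of the form $T\cdot O(1+\log\log P)+o(T)$, where $o(T)$ refers to $T\to\infty$ with $P$ fixed. Put
\[
q=\big\lceil\tfrac\alpha2\log P\big\rceil,\qquad J=\max\big\{\big\lceil\tfrac12\log P\big\rceil,\,Lq\big\},\qquad r(j)=(j-q)^+,\qquad[\vv]_j=\lfloor2^{-j}\vv\rfloor.
\]
Then $Lq\le J\le(L+1)q$ and $J=\frac12\log P+O(1)$. Since $2^{-q}\le\sigma\le2^{1-q}$,
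\begin{equation}\label{eq:scale}
\sigma2^j\le2^{r(j)+1},\qquad4^{r(j)}\le1+\sigma^24^j\le5\cdot4^{r(j)}.
\end{equation}

For a random Gaussian integer $Z$ and $0<\eta\le1$,
\begin{equation}\label{eq:int}
H(Z)\le(2+\eta)\,\E\log(1+|Z|)+\log(9/\eta).
\end{equation}
This follows by comparing the law of $Z$ with the law proportional to $(1+|z|)^{-2-\eta}$, whose normalizing sum is at most $9/\eta$.

Let $U=([\xv(t)]_J)_{t\le T}$. By \eqref{eq:int} with $\eta=1$ and the power constraint, $H(U)=O(T)$.

\begin{lemma}\label{lem:depth}
For each user $k$ there is a random vector $j_k\in\{0,\dots,J\}^T$ with the following property. Put $r_k(t)=r(j_k(t))$ and
\[
V_k=\Big([\xv(t)]_{j_k(t)},\ [\hat\hv_k(t)^\T\xv(t)]_{r_k(t)}\Big)_{t\le T},\qquad
Y_k=\big([y_k(t)]_{r_k(t)}\big)_{t\le T}.
\]
Then $H(W_k,V_k\mid Y_k,j_k,U,\Hc)\le\delta$.
\end{lemma}

\begin{IEEEproof}
We drop the index $k$, so that $W$ means $W_k$. Let $C=(W,U,\hat\Hc)$. For a deterministic $j\in\{0,\dots,J\}^T$, let $V_j$ be defined as $V_k$ is, with the scales $j$. Let $p_j(\cdot)$ be the probability mass function of $V_j$ given $C$, and let $\rho_j=\prod_t4^{-r(j(t))}$.

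Choose $j^*$ to maximize $\rho_j\,p_j(V_j)$, breaking ties by a fixed rule. This is the vector $j_k$. Write $V=V_{j^*}$ and $R=2\E\sum_tr(j^*(t))$.

\emph{Step 1: a collision bound.}
The pair $(\xv,C)$ is independent of $\tilde\Hc$ and of the noise. Let $\xv'$ be drawn from the law of $\xv$ given $C$, and let $\E'$ denote the average over $\xv'$. Given $(C,\tilde\Hc)$, the output sequence $y$ has density
\[
\E'\prod_t\pi^{-1}\exp\big(-|y(t)-\hv(t)^\T\xv'(t)|^2\big).
\]
Apply Jensen's inequality to the average over $\tilde\Hc$ and the noise, and evaluate the Gaussian integral. With $\Delta_t=\xv(t)-\xv'(t)$ and $s_t=2+\sigma^2\|\Delta_t\|^2$, this gives
\begin{equation}\label{eq:jensen}
h(y\mid C,\tilde\Hc)\ge-\E\log\E'\kappa,\qquad
\kappa=\prod_t\frac1{\pi s_t}\exp\Big(-\frac{|\hat\hv(t)^\T\Delta_t|^2}{s_t}\Big).
\end{equation}

Fix $\xv$, $\xv'$ and $t$. Let $j\ge0$ be the least integer with $|\Delta_t|_\infty\le2^j$, and let $r=r(j)$. We have $j\le J$, because $\xv$ and $\xv'$ share the same $U$. By \eqref{eq:scale},
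\[
4^r/4\le s_t\le10M\cdot4^r.
\]
The differences
\[
\uv_1=[\xv(t)]_j-[\xv'(t)]_j,\qquad u_2=[\hat\hv(t)^\T\xv(t)]_r-[\hat\hv(t)^\T\xv'(t)]_r
\]
satisfy $|\uv_1|_\infty\le1$ and $|\hat\hv(t)^\T\Delta_t|^2\ge4^r(|u_2|^2/2-2)$. The $t$th factor of $\kappa$ is therefore at most $4^{-r}w(\uv_1,u_2)$, where
\[
w(\uv_1,u_2)=2\cdot\mathbf 1\{|\uv_1|_\infty\le1\}\exp\big(-|u_2|^2/(20M)\big).
\]
The sum $\bar w$ of $w$ over all Gaussian-integer arguments is finite and depends only on $M$.

Let $\omega_j$ be the convolution of $p_j$ with the $T$-fold product of $w$. Summing over the possible scale vectors, and using the choice of $j^*$,
\[
\E'\kappa\le\sum_j\rho_j\,\omega_j(V_j)\le\rho_{j^*}\,p_{j^*}(V)\sum_j\frac{\omega_j(V_j)}{p_j(V_j)}.
\]
Given $C$, each ratio has mean at most $\sum_v\omega_j(v)=\bar w^T$. By Jensen's inequality, the logarithm of the last sum has mean at most $T\log((J+1)\bar w)$.

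Also, $(j,v)\mapsto(J+1)^{-T}p_j(v)$ is a probability mass function, so
\[
-\E\log p_{j^*}(V)\ge H(j^*,V\mid C)-T\log(J+1).
\]
Substitute these bounds in \eqref{eq:jensen}. Since $\tilde\Hc$ is independent of $(j^*,V,C)$, we obtain
\begin{equation}\label{eq:low}
h(y\mid W,U,\Hc)\ge H(j^*,V\mid W,U,\Hc)+R-\delta.
\end{equation}

\emph{Step 2: decodability.}
Given $j^*$ and $Y$, each $y(t)$ lies in a known square of area $4^{r(j^*(t))}$. Hence
\begin{equation}\label{eq:up}
h(y\mid U,\Hc)\le H(j^*,Y\mid U,\Hc)+R.
\end{equation}
Fano's inequality and $H(U)=O(T)$ give $H(W)\le I(W;y\mid U,\Hc)+\delta$. Combining this with \eqref{eq:low} and \eqref{eq:up}, the term $R$ cancels and
\begin{equation}\label{eq:mid}
H(W,j^*,V\mid U,\Hc)\le H(W)+H(j^*,V\mid W,U,\Hc)\le H(j^*,Y\mid U,\Hc)+\delta.
\end{equation}

\emph{Step 3: $V$ nearly determines $Y$.}
In a given slot, write $j=j^*(t)$ and $r=r(j)$. The quantity
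\[
\check y=2^r[\hat\hv^\T\xv]_r+2^j\,\tilde\hv^\T[\xv]_j
\]
is a function of $(j^*,V,\Hc)$. By \eqref{eq:scale},
\[
\big|[y]_r-[\check y]_r\big|\le2\sqrt2+2\sqrt{2M}\,\|\tilde\hv\|/\sigma+|z|,
\]
which has bounded mean. So \eqref{eq:int} gives $H(Y\mid j^*,V,\Hc)=O(T)$. Together with \eqref{eq:mid},
\[
H(W,j^*,V,Y\mid U,\Hc)\le H(j^*,Y\mid U,\Hc)+\delta,
\]
which is the claim.
\end{IEEEproof}

\subsubsection{Adding the users one at a time}
Let $G=(U,j_1,\dots,j_K)$, so that $H(G)\le\delta$. The chain rule and Lemma~\ref{lem:depth} give
\begin{equation}\label{eq:chain}
H(W_1,\dots,W_K)\le\sum_{k=1}^KH(Y_k\mid V_1,\dots,V_{k-1},G,\Hc)+\delta.
\end{equation}
Fix a slot. Let $d_k$ be the minimum of the following:
\begin{itemize}
\item the number $J$;
\item the numbers $j_l$ with $l<k$;
\item when $k>M$, the $M$th smallest of $r_1,\dots,r_{k-1}$.
\end{itemize}
Let $\Lambda=1+\sum_{|A|=M}\|\hat H_A^{-1}\|$, where $\hat H_A$ has rows $\hat\hv_l^\T$ for $l\in A$. The conditioning in the $k$th term of \eqref{eq:chain} determines a vector $\check\xv$ with
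\[
\|\xv-\check\xv\|\le\sqrt{2M}\,\Lambda\,2^{d_k}.
\]
In the first two cases, $\check\xv$ is read from $U$ or from $V_l$. In the third, it is found by inverting the $M$ quantized equations $\hat\hv_l^\T\xv$. Consequently
\[
\big|[y_k]_{r_k}-[\hv_k^\T\check\xv]_{r_k}\big|\le2^{(d_k-r_k)^+}\big(\sqrt{2M}\,\Lambda\|\hv_k\|+|z_k|+\sqrt2\big).
\]
The logarithm of the last factor has bounded mean, since $\|\hat H_A^{-1}\|\le\|\hat H_A\|^{M-1}/|\det\hat H_A|$ and $\hat H_A$ is a standard Gaussian matrix. Applying \eqref{eq:int} with $\eta=1/\log P$ in each slot,
\begin{equation}\label{eq:levels}
H(W_1,\dots,W_K)\le2\sum_{t=1}^T\E\sum_{k=1}^K\big(d_k(t)-r_k(t)\big)^++\delta.
\end{equation}
The same bound holds for every ordering of the users, with the same vectors $j_k$.

\subsubsection{Counting levels}
Fix a slot and a realization. The term $(d_k-r_k)^+$ counts the levels $\ell\in\{0,\dots,J-1\}$ with $r_k\le\ell<d_k$. Call user $k$ \emph{active} at level $\ell$ if $j_k\le\ell+q$, which is the same as $r_k\le\ell$. Call it \emph{deep} if $j_k\le\ell$. Every deep user is active.

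User $k$ is counted at level $\ell$ exactly when it is active, no earlier user is deep, and fewer than $M$ earlier users are active. Suppose that $n\ge1$ users are active and that $a$ of them are deep. Then $\min\{M,\nu\}$ users are counted, where $\nu$ is the position of the first deep user among the active ones, with $\nu=n$ if $a=0$.

For a uniformly random ordering, $\Pr(\nu>i)=\binom{n-a}i/\binom ni$ for $0\le i<n$. Hence
\begin{equation}\label{eq:nu}
\E\min\{M,\nu\}=1+g(a,n).
\end{equation}
A level with no active user contributes nothing.

The users that are active at level $\ell$ are exactly those that are deep at level $\ell+q$. Consider a residue class modulo $q$ that contains $L'$ levels. Its pairs $(a,n)$, from the bottom up, have the form $(n_{i-1},n_i)$ with $n_0\le n_1\le\dots\le n_{L'}\le K$.

Discard the levels with $n_i=0$. At the lowest remaining level, replace $a$ by $0$, which cannot decrease $g$. Restore the length by repeating the last $n_i$, which adds terms $g(n,n)=0$. This shows that the class contributes at most $L'+\Gamma_{L'}$.

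There are $(L+1)q-J$ classes with $L$ levels, and $J-Lq$ classes with $L+1$ levels. Average \eqref{eq:levels} over the orderings and let $T\to\infty$. This gives
\[
C_\Sigma(P)\le2\big((L+1)q-J\big)(L+\Gamma_L)+2(J-Lq)(L+1+\Gamma_{L+1})+O(1+\log\log P).
\]
After division by $\log P$, the two coefficients tend to $(L+1)\alpha-1$ and $1-L\alpha$. These weights satisfy
\begin{equation}\label{eq:weights}
\big((L+1)\alpha-1\big)+(1-L\alpha)=\alpha,\qquad\big((L+1)\alpha-1\big)L+(1-L\alpha)(L+1)=1.
\end{equation}
The second identity yields \eqref{eq:outer}. Since scheme $\Xc_2$ achieves \eqref{eq:inner}, Theorem~\ref{thm:bounds} is proved. \hfill$\Box$

\subsection{Proofs of Theorem~\ref{thm:main} and Corollaries~\ref{cor:users} and~\ref{cor:antennas}}
We have $g(0,n)=\min\{M,n\}-1$. For $a\ge1$, we have $\E\nu=\frac{n+1}{a+1}$ and $\Pr(\nu=1)=\frac an$, so \eqref{eq:nu} gives
\begin{equation}\label{eq:gb}
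g(a,n)\le\frac{n-a}{a+1},\qquad g(a,n)\le(M-1)\Big(1-\frac an\Big).
\end{equation}
For a sequence as in \eqref{eq:g}, put $\phi_1=n_1$ and $\phi_i=n_i/n_{i-1}$ for $i\ge2$. Then $\phi_i\ge1$ and $\prod_i\phi_i\le K$. Moreover,
\begin{equation}\label{eq:phi}
g(n_{i-1},n_i)\le\min\{M,\phi_i\}-1\le(M-1)\log_M\phi_i,
\end{equation}
where the last step uses the concavity of the logarithm on $[1,M]$.

\emph{The exact value \eqref{eq:exact}.}
Let $n_1=a$. By the first bound in \eqref{eq:gb}, the sum in \eqref{eq:g} is at most
\[
F(a)=\min\{M,a\}-1+\frac{K-a}{a+1}.
\]
The function $F$ is decreasing for $a\ge M$ and convex on $[1,M]$. When $K\le2M-1$, we have $F(1)=\frac{K-1}2\le M-1\le F(M)$. Hence for every $L$,
\[
\Gamma_L\le F(M)=M-1+\frac{K-M}{M+1}.
\]
For $\alpha\le\frac12$, \eqref{eq:outer} and \eqref{eq:weights} give $D\le1+\alpha F(M)$. For $\alpha\ge\frac12$, take $L=1$ and use $\Gamma_1=M-1$ to get
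\[
D\le1+(2\alpha-1)(M-1)+(1-\alpha)F(M).
\]
In both cases the bound equals the right side of \eqref{eq:exact}, which scheme $\Xc_1$ achieves.

\emph{The bounds \eqref{eq:four}.}
By \eqref{eq:phi}, $\Gamma_L\le(M-1)\min\{L,\log_MK\}$ for every $L$. The upper bound follows from \eqref{eq:outer} and \eqref{eq:weights}.

For the lower bound, take $m=M^2$ and $S=\lfloor(1+\log_MK)/2\rfloor$ in \eqref{eq:inner}. Then $Mm^{S-1}\le K$, $1-M/m\ge\frac12$ and $S+1>\frac12\log_MK$. Therefore
\[
\frac{D-1}{M-1}\ge\frac{\alpha+\min\{S\alpha,1\}}2\ge\frac{\min\{(S+1)\alpha,1\}}2\ge\frac{\min\{\alpha\log_MK,1\}}4.
\]

\emph{Corollary~\ref{cor:users}.}
Here $\frac1{L+1}\le\alpha<\frac1L$. By the inequality of arithmetic and geometric means, $\sum_{i=2}^{L+1}1/\phi_i\ge LK^{-1/L}$. The second bound in \eqref{eq:gb} then gives
\[
\Gamma_{L+1}\le(M-1)\big(L+1-LK^{-1/L}\big).
\]
Substituting this and $\Gamma_L\le(M-1)L$ in \eqref{eq:outer} gives the lower bound on $M-D$. The upper bound is \eqref{eq:inner} with $S=L+1$ and $m=\lfloor(K/M)^{1/L}\rfloor$.

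\emph{Corollary~\ref{cor:antennas}.}
Put $S=\lfloor\gamma\rfloor$. Since $\prod_i\phi_i\le M^\gamma$, at most $S$ of the $\phi_i$ exceed $M^{\gamma/(S+1)}$, and this threshold is $o(M)$. By \eqref{eq:phi}, both $\Gamma_L$ and $\Gamma_{L+1}$ are at most $SM+o(M)$. So $D\le S\alpha M+o(M)$, and also $D\le M$.

Conversely, for $S=1$, \eqref{eq:inner} gives $D\ge M\alpha$. For $S\ge2$, take $m=\lfloor(K/M)^{1/(S-1)}\rfloor$. Then $m/M\to\infty$ because $\gamma>S$, and \eqref{eq:inner} gives $D\ge M\min\{S\alpha,1\}-o(M)$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{JC} H.~Joudeh and B.~Clerckx, ``Sum-rate maximization for linearly precoded downlink multiuser MISO systems with partial CSIT: A rate-splitting approach,'' \emph{IEEE Trans. Commun.}, vol.~64, no.~11, 2016.

\bibitem{Clerckx} B.~Clerckx \emph{et al.}, ``Is NOMA efficient in multi-antenna networks? A critical look at next generation multiple access techniques,'' arXiv:2101.04802, 2021.

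\bibitem{DJ} A.~G. Davoodi and S.~A. Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541, 2014.

\bibitem{PC} E.~Piovano and B.~Clerckx, ``Optimal DoF region of the $K$-user MISO BC with partial CSIT,'' \emph{IEEE Commun. Lett.}, vol.~21, no.~11, pp.~2368--2371, 2017.

\bibitem{PJC} E.~Piovano, H.~Joudeh, and B.~Clerckx, ``Overloaded multiuser MISO transmission with imperfect CSIT,'' arXiv:1612.00628, 2016.

\bibitem{MPC} Y.~Mao, E.~Piovano, and B.~Clerckx, ``Rate-splitting multiple access for overloaded cellular Internet of Things,'' arXiv:2008.01238, 2020.

\bibitem{CE} J.~Chen and P.~Elia, ``Imperfect delayed CSIT can be as useful as perfect delayed CSIT: DoF analysis and constructions for the BC,'' arXiv:1206.5426, 2012.

\bibitem{MAT} M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, 2012.

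\bibitem{YKGY} S.~Yang, M.~Kobayashi, D.~Gesbert, and X.~Yi, ``Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~1, 2013.

\bibitem{GJ} T.~Gou and S.~A. Jafar, ``Optimal use of current and outdated channel state information: Degrees of freedom of the MISO BC with mixed CSIT,'' \emph{IEEE Commun. Lett.}, vol.~16, no.~7, 2012.

\bibitem{MN} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{TJSP} R.~Tandon, S.~A. Jafar, S.~Shamai, and H.~V. Poor, ``On the synergistic benefits of alternating CSIT for the MISO broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~7, 2013.

\bibitem{NGJV} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~10, 2012.

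\bibitem{KC} M.~G. Kang and W.~Choi, ``Ergodic interference alignment with delayed feedback,'' arXiv:1303.3100, 2013.

\bibitem{FH} K.~J. Falconer and J.~D. Howroyd, ``Packing dimensions of projections and dimension profiles,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~121, 1997.

\bibitem{YMA} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.

\end{thebibliography}

\end{document}
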